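\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}
\usepackage{enumerate}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sol}{\operatorname{Sol}}

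\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Fields of points on rationally connected varieties]{The number fields over which a rationally connected variety has a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of finite extensions of a number field over which a
smooth projective rationally connected variety has a point. We show
that the extensions over which the Brauer--Manin set is nonempty are
cut out by conditions at finitely many places, subject to three
closure rules. Conversely, any set of extensions cut out in this way
agrees, up to any prescribed degree, with the set of fields over which
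some geometrically unirational variety has a point. If the set
contains every extension of large degree, the agreement can be made
exact. Together the two results classify the possible Brauer--Manin
behavior in bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

A conic over a number field~$K$ has a point over a finite
extension~$L$ if and only if the local degrees of~$L/K$ are all even
above a certain finite set of places. Hilbert's reciprocity law tells
us which finite sets occur. So for conics one knows exactly which sets
of number fields arise as ``the fields over which there is a point.''

In this paper we take up the same question for rationally connected
varieties of any dimension. We call a variety \emph{nice} if it is
smooth, projective, and geometrically integral, and we understand
rational connectedness geometrically. For a nice variety~$V/K$, put
\begin{align*}
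  \Sol(V) &= \{\, L/K \text{ finite} : V(L)\ne\emptyset \,\},\\
  \BM(V) &= \{\, L/K \text{ finite} :
       V(\mathbf{A}_L)^{\Br V_L}\ne\emptyset \,\}.
\end{align*}
Here extensions are taken up to $K$-isomorphism, and
$V(\mathbf{A}_L)^{\Br V_L}$ is the set of adelic points orthogonal to
the Brauer group of~$V_L$. We always have $\Sol(V)\subseteq\BM(V)$. A
conjecture of Colliot-Th\'el\`ene~\cite{CT} predicts equality when $V$
is rationally connected.

Our answer is phrased in terms of the completions of~$L$.

\begin{definition}
Let $\Sigma$ be a finite set of places of~$K$ that contains the
archimedean places. A \emph{$\Sigma$-type} of degree $d\ge1$ is an
isomorphism class of algebras $A=\prod_{v\in\Sigma}A_v$, where each
$A_v$ is an \'etale $K_v$-algebra of dimension~$d$. The type of a
finite extension $L/K$ is
\[
  L_\Sigma=\prod_{v\in\Sigma}L\otimes_K K_v.
\]
A set $\Tcal$ of $\Sigma$-types is \emph{closed} if the following
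three conditions hold.
\begin{enumerate}[(T1)]
\item If $A,A'\in\Tcal$, then $A\times A'\in\Tcal$.
\item If $A\in\Tcal$, and if the type $B$ is an $A$-algebra that is
  free as an $A$-module, then $B\in\Tcal$.
\item For each real place~$v$, either no $A\in\Tcal$ has a
  factor~$\RR$ in~$A_v$, or $\Tcal$ is stable under replacing a
  factor~$\CC$ of~$A_v$ by~$\RR\times\RR$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:admissible}
A set $\Scal$ of finite extensions of~$K$ is \emph{admissible} if
there are finite extensions $M_1,\ldots,M_r$ of~$K$, and for each~$i$
a closed set $\Tcal_i$ of $\Sigma_i$-types over~$M_i$, such that
\[
  L\in\Scal
  \quad\Longleftrightarrow\quad
  \begin{tabular}{@{}l@{}}
    for each $i$, every field factor of $L\otimes_K M_i$,\\
    viewed as an extension of $M_i$, has type in $\Tcal_i$.
  \end{tabular}
\]
\end{definition}

The basic case is $r=1$ and $M_1=K$, where the condition is simply
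$L_\Sigma\in\Tcal$. Our first result says that the Brauer--Manin
obstruction produces only admissible sets.

\begin{theorem}
\label{th:structure}
Let $V$ be a nice rationally connected variety over a number
field~$K$. Then $\BM(V)$ is admissible.
\end{theorem}

Our main result is the converse, in which we construct actual rational
points. We write $\Scal_{\le n}$ for the set of members of~$\Scal$ of
degree at most~$n$ over~$K$.

\begin{theorem}
\label{th:realize}
Let $\Scal$ be an admissible set of extensions of a number field~$K$.
\begin{enumerate}[\upshape(a)]
\item For every $n\ge1$ there is a nice geometrically unirational
  variety $V/K$ such that
  \[
    \Sol(V)_{\le n}=\BM(V)_{\le n}=\Scal_{\le n}.
  \]
\item If $\Scal$ contains every extension of sufficiently large
  degree, then there is a nice geometrically unirational variety $V/K$
  such that
  \[
    \Sol(V)=\BM(V)=\Scal.
  \]
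\end{enumerate}
\end{theorem}

\begin{example}
\label{ex:realquadratic}
There is a nice geometrically unirational variety over~$\QQ$ that has
a point over every real quadratic field and over no imaginary
quadratic field. There is another whose cubic points generate exactly
the totally real cubic fields. But there is no nice rationally
connected $V/\QQ$ for which the cubic fields in $\BM(V)$ are exactly
the complex ones. See Section~\ref{sec:ex}.
\end{example}

Unirational varieties are rationally connected, so the two theorems
combine to give a classification.

\begin{cor}
\label{cor:classify}
As $V$ ranges over the nice rationally connected varieties over~$K$,
the sets $\BM(V)_{\le n}$ are exactly the sets $\Scal_{\le n}$ with
$\Scal$ admissible. A set that contains every extension of
sufficiently large degree is of the form $\BM(V)$ if and only if it is
admissible.
\end{cor}

\begin{remark}
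All of these statements are unconditional. By
Theorem~\ref{th:realize}, every set listed in
Corollary~\ref{cor:classify} also occurs with $\Sol$ in place
of~$\BM$. That no other sets occur for $\Sol$ follows from
Colliot-Th\'el\`ene's conjecture, and we do not prove it
unconditionally.
\end{remark}

\begin{remark}
The hypothesis in Theorem~\ref{th:realize}(b) cannot simply be
dropped. Fix a finite place~$v$. For any set of rational primes, the
extensions all of whose residue degrees above~$v$ are divisible by
some prime in the set form an admissible set. This gives uncountably
many admissible sets, while there are only countably many varieties
over~$K$. Outside case~(b), we do not determine which admissible sets
are realized in all degrees at once.
\end{remark}

The word ``unirational'' in Theorem~\ref{th:realize}(b) cannot be
replaced by ``rational.'' Indeed, a geometrically rational variety has
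$\Br\Vbar=0$, where $\Vbar=V_{\Kbar}$, and we prove the following.

\begin{theorem}
\label{th:rational}
Let $V/K$ be a nice rationally connected variety with $\Br\Vbar=0$. If
$\BM(V)$ omits one extension of~$K$, then it omits extensions of
arbitrarily large degree.
\end{theorem}

A point of the variety in Theorem~\ref{th:realize} includes a list of
central simple algebras. The defining equations force these algebras
to split outside~$\Sigma$, and to lie close to one of finitely many
prescribed local models at each place above~$\Sigma$. The reciprocity
law then counts how often each model is used, and the counts show that
the type of the field lies in~$\Tcal$. To produce global points, we
arrange that certain polynomials are Eisenstein at the ramified finite
places. The resulting totally ramified extensions embed in the
algebras, and the embeddings solve the equations.

The paper is laid out as follows. Section~\ref{sec:history} describes
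earlier work, and Section~\ref{sec:structure} proves
Theorem~\ref{th:structure}. Section~\ref{sec:tools} develops the
pieces of our construction, which are assembled in
Section~\ref{sec:realize} to prove Theorem~\ref{th:realize}.
Theorem~\ref{th:rational} is proved in Section~\ref{sec:rational}, and
Section~\ref{sec:ex} is devoted to examples.

\section{History and Motivation}
\label{sec:history}

Mazur and Rubin~\cite{MR} proposed studying a variety through the set
of fields generated by its algebraic points. They proved that a curve
for which every finite extension of~$K$ occurs is birational
to~$\PP^1$. Our set $\Sol(V)$ is an instance of their invariant, since
it is the set of fields generated by the points of $V\times\PP^1$.

More recently, Viray and Vogt~\cite{VV} asked how the geometry of a
curve constrains this set. For many curves whose Jacobian has rank
zero, they show that only finitely many places can be totally ramified
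in the residue fields of the points of a suitable fixed degree. This
is a restriction at infinitely many places.
Theorem~\ref{th:structure} says that the Brauer--Manin obstruction on
a rationally connected variety imposes nothing of this kind. The
degrees of points over Henselian fields are studied in~\cite{CVhens}.

Whether a Brauer--Manin obstruction survives a field extension has
been examined for particular families, including intersections of two
quadrics by Creutz and Viray~\cite{CV} and cubic surfaces by Rivera
and Viray~\cite{RV}. The closest general result that we know is due to
Liang~\cite{Liang}. Following a method of Harari~\cite{Harari}, he
showed that the Brauer group of a rationally connected variety, taken
modulo constants, is unchanged by extensions linearly disjoint from a
fixed field. Our Lemma~\ref{lem:brauer} is a small elaboration of this
result, and it is the main ingredient of Theorem~\ref{th:structure}.

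In the direction of constructions, Harari~\cite{HarariTr} gave the
first obstructions that come from transcendental Brauer classes.
Obstructions that need arbitrarily many classes were constructed
in~\cite{Berg}. The varieties in Theorem~\ref{th:realize} use
transcendental classes, and many of them.

Our equations borrow an idea from work on Hilbert's tenth problem.
Eisentr\"ager~\cite{Eis} and Poonen~\cite{Poonen} used traces of
quaternions of given norm to express integrality at the ramified
places. Koenigsmann~\cite{Koe} expressed membership in the maximal
ideals at those places and combined it with the reciprocity law.
Dittmann~\cite{Dittmann} extended the method to algebras of any prime
degree. Lemma~\ref{lem:Z} is a variant of these constructions,
arranged to give a smooth family with geometrically integral fibers.

\section{Proof of Theorem~\ref{th:structure}---Reduction to Local Conditions}
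\label{sec:structure}

We refer to~\cite{CTS} for standard facts on Brauer groups. For a
local field~$E$ we write $\inv_E:\Br E\to\QQ/\ZZ$ for the invariant.
Restriction to a finite extension~$E'$ multiplies the invariant
by~$[E':E]$. The invariant of a Brauer class on a variety is a locally
constant function of the $E$-point at which it is evaluated.

The first two lemmas are well known.

\begin{lemma}
\label{lem:up}
If $V$ is nice, $L\in\BM(V)$, and $L'/L$ is finite, then
$L'\in\BM(V)$.
\end{lemma}

\begin{proof}
Let $(x_w)$ be an adelic point orthogonal to $\Br V_L$, and let
$\beta\in\Br V_{L'}$. Corestriction commutes with evaluation and
preserves local invariants, so
\[
  \sum_w\sum_{w'\mid w}\inv_{L'_{w'}}\beta(x_w)
  =\sum_w\inv_{L_w}(\operatorname{cor}_{L'/L}\beta)(x_w)=0. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:fields}
Let $F/K$ be a finite Galois extension. Every $\Sigma$-type of degree
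$d\ge2$ is the type of infinitely many fields $L$ with $L\cap F=K$.
\end{lemma}

\begin{proof}
Write $A_v=K_v[T]/(f_v)$ with $f_v$ monic. Take a finite place
$u\notin\Sigma$ that is unramified in~$F$. Choose a monic $f\in K[T]$
of degree~$d$ that is Eisenstein at~$u$ and close to $f_v$ for each
$v\in\Sigma$. Then $L=K[T]/(f)$ is a field, and it has type~$A$ by
Krasner's lemma. It is totally ramified at~$u$, so $L\cap F=K$.
Varying~$u$ gives infinitely many such fields.
\end{proof}

\begin{lemma}
\label{lem:brauer}
Let $V/K$ be nice and rationally connected. There is a finite Galois
extension $F/K$ with the following property. If $L\subset\Kbar$ is
finite over~$K$ and $M=L\cap F$, then $\Br V_L$ is generated by the
images of $\Br V_M$ and~$\Br L$.
\end{lemma}

\begin{proof}
Since $V$ is rationally connected, $\Lambda=\Pic\Vbar$ is free of
finite rank and $\Br\Vbar$ is finite. Choose $F$ so that
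$G_F=\Gal(\Kbar/F)$ acts trivially on~$\Lambda$ and
$\Br V_F\to\Br\Vbar$ is surjective. For a number field~$L$ we have
$H^3(L,\mathbb{G}_{\mathrm m})=0$. The Hochschild--Serre spectral
sequence therefore gives an exact sequence
\begin{equation}
  \label{eqn:HS}
  0\to H^1(L,\Lambda)\to \Br V_L/\operatorname{im}\Br L
   \to(\Br\Vbar)^{G_L}\xrightarrow{\;\partial_L\;}H^2(L,\Lambda),
\end{equation}
which is compatible with restriction.

Let $\Gamma=\Gal(F/M)=\Gal(LF/L)$. We have
$H^1(F,\Lambda)=H^1(LF,\Lambda)=0$. By inflation--restriction,
\[
  H^1(M,\Lambda)=H^1(\Gamma,\Lambda)=H^1(L,\Lambda).
\]
For the same reason, $H^2(\Gamma,\Lambda)$ is the kernel of
$H^2(M,\Lambda)\to H^2(F,\Lambda)$, and it injects into
$H^2(L,\Lambda)$.

The group $G_F$ acts trivially on $\Br\Vbar$, so $G_M$ and $G_L$ have
the same invariants there. If $b$ is such an invariant, then
$\partial_F(b)=0$ by the choice of~$F$, and hence
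$\partial_M(b)\in H^2(\Gamma,\Lambda)$. It follows that $\partial_M$
and $\partial_L$ have the same kernel. Comparing the
sequences~\eqref{eqn:HS} for $M$ and for~$L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:structure}$]
Let $F$ be as in Lemma~\ref{lem:brauer}, and let $M$ be a field
between $K$ and~$F$. The group $\Br V_M$ is torsion, and
by~\eqref{eqn:HS} it is finite modulo constants. Choose a finite
subgroup $B_M\subset\Br V_M$ that generates it modulo constants.

Next choose a finite set $\Sigma_M$ of places of~$M$, containing the
archimedean ones, such that the following hold for $u\notin\Sigma_M$.
The set $V(M_u)$ is nonempty, and $B_M$ vanishes on $V(E)$ for every
finite extension $E/M_u$. The first condition holds for almost all~$u$
by the Lang--Weil estimate and Hensel's lemma. The second holds as
soon as $B_M$ extends to a proper model at~$u$, because the ring of
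integers of~$E$ has trivial Brauer group.

For $u\in\Sigma_M$ and a finite extension $E/M_u$, let
\[
  I(E)=\bigl\{\beta\mapsto\inv_E\beta(x) : x\in V(E)\bigr\}
  \subseteq\Hom(B_M,\QQ/\ZZ).
\]
Let $\Tcal_M$ be the set of $\Sigma_M$-types~$A$ such that
$0\in\sum_E I(E)$, where $E$ runs over all field factors of~$A$. For a
finite extension $L'/M$ we then have
\begin{equation}
  \label{eqn:TM}
  L'_{\Sigma_M}\in\Tcal_M
  \quad\Longleftrightarrow\quad
  V(\mathbf{A}_{L'})^{B_M}\ne\emptyset.
\end{equation}

We check that $\Tcal_M$ is closed. Condition (T1) is clear. If $B$ is
free of rank~$m$ over~$A$, then points over the factors of~$A$ give
points over the factors of~$B$, and the sum of the invariants is
multiplied by~$m$. This gives (T2). Let $u$ be real. If
$V(M_u)=\emptyset$, then no member of $\Tcal_M$ has a real factor
at~$u$. Otherwise $I(\CC)=\{0\}\subseteq I(\RR)+I(\RR)$, as we see by
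using the same real point twice. This gives (T3).

Suppose that $L\in\BM(V)$. By Lemma~\ref{lem:up} and~\eqref{eqn:TM},
for each~$M$ every field factor of $L\otimes_KM$ has type
in~$\Tcal_M$. Conversely, suppose that $L$ has this property. Embed
$L$ in~$\Kbar$ and take $M=L\cap F$. Then $L$ is itself a factor of
$L\otimes_KM$, so some adelic point over~$L$ is orthogonal to~$B_M$.
By Lemma~\ref{lem:brauer} and the reciprocity law, this point is
orthogonal to all of $\Br V_L$. Thus the pairs $(M,\Tcal_M)$ show that
$\BM(V)$ is admissible.
\end{proof}

\begin{remark}
\label{rem:generic}
The proof shows that $L\in\BM(V)$ implies $L_{\Sigma_K}\in\Tcal_K$,
and that the converse holds when $L\cap F=K$.
\end{remark}

\section{Central Simple Algebras and Local Conditions}
\label{sec:tools}

We use the following consequences of the
Albert--Brauer--Hasse--Noether theorem; see~\cite[\S32]{Reiner}. Let
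$p$ be a prime and $L$ a number field. Any collection of local Brauer
classes killed by~$p$, almost all zero and with invariants summing to
zero, comes from a central simple $L$-algebra of degree~$p$. A field
of degree~$p$ over~$L$ embeds in such an algebra if it has local
degree~$p$ at every place where the algebra ramifies.

Let $U_p=\GL_{p^2}/\PGL_p$ be the orbit of matrix multiplication in
the space of bilinear products on~$K^{p^2}$. It is a smooth,
geometrically integral, affine variety. For a field $E\supseteq K$,
the set $U_p(E)$ consists of the central simple algebra structures
on~$E^{p^2}$. In particular $U_p$ carries a tautological Azumaya
algebra.

\begin{lemma}
\label{lem:approx}
Let $L/K$ be finite, let $S$ be a finite set of places of~$L$, and let
$\Acal_w\in U_p(L_w)$ for $w\in S$ be algebras whose invariants sum to
zero. Then there is an $\Acal\in U_p(L)$ that is split outside~$S$ and
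arbitrarily close to $\Acal_w$ for all $w\in S$.
\end{lemma}

\begin{proof}
Choose $\Acal_0\in U_p(L)$ that is split outside~$S$ and has the given
invariants on~$S$. Then $\Acal_w=g_w\Acal_0$ for some
$g_w\in\GL_{p^2}(L_w)$. Take $\Acal=g\Acal_0$, where
$g\in\GL_{p^2}(L)$ is close to every~$g_w$.
\end{proof}

\begin{definition}
Let $\Acal$ be an Azumaya algebra of prime degree~$p$ on a $K$-scheme,
and let $s$ be a regular function on that scheme. For
$a_1,a_2,a_3\in\Acal^\times$, put
\[
  b=a_1a_2a_1^{-1}a_2^{-1},\qquad b'=a_3ba_3^{-1},\qquad
  \delta=\Nrd(bb'-b'b),
\]
and let
\[
  f(T)=T^p-sT^{p-1}+\delta.
\]
We write $Z(\Acal,s)$ for the scheme of tuples
$(a_1,a_2,a_3,\xi)\in(\Acal^\times)^3\times\Acal$ such that $f$ is
separable and $\xi$ has reduced characteristic polynomial~$f$.
\end{definition}

\begin{lemma}
\label{lem:Z}
The scheme $Z(\Acal,s)$ has the following properties.
\begin{enumerate}[\upshape(a)]
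\item If $\Acal$ is a division algebra over a nonarchimedean local
  field~$E$ and $Z(\Acal,s)(E)\ne\emptyset$, then $|s|<1$.
\item If $\Acal$ is an algebra over a number field~$L$, and if
  $|s|_w<1$ at every finite or real place~$w$ where $\Acal$ ramifies,
  then $Z(\Acal,s)(L)\ne\emptyset$.
\item It is smooth over the base, with geometrically integral fibers.
  Over a field that splits~$\Acal$, it is unirational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $b$ and $b'$ have reduced norm~$1$, so they lie in
the maximal order of~$\Acal$. The residue ring of this order is a
finite field, so $bb'-b'b$ lies in the maximal ideal and $|\delta|<1$.
Since $\Nrd\xi=\pm\delta$, the element $\xi$ also lies in the maximal
ideal. Hence $|s|=|\Trd\xi|<1$.

(b) We first choose the $a_i$ locally at each ramified place~$w$.
Suppose that $w$ is finite, with residue field of order~$q$. Then
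$\Acal\otimes L_w$ is generated by the unramified extension $E'/L_w$
of degree~$p$ and a uniformizer~$\Pi$. These satisfy
$\Pi x=\sigma(x)\Pi$ for $x\in E'$, where $\sigma$ generates
$\Gal(E'/L_w)$; see~\cite[\S14]{Reiner}. The residue field of~$E'$ has
$(q^p-1)/(q-1)>q-1$ elements of norm one. By Hilbert's Theorem~90
there is thus a unit $h\in E'$ such that the residue of $\sigma(h)/h$
is not fixed by~$\sigma$. Take
\[
  a_1=\Pi,\qquad a_2=h,\qquad a_3=1+\Pi.
\]
Then $b=\sigma(h)/h$, and $t=\sigma(b)-b$ is a unit. Modulo $\Pi^2$ we
find
\[
  b'\equiv b+t\Pi,\qquad bb'-b'b\equiv-t^2\Pi.
\]
So $\delta$ is a uniformizer of~$L_w$, and $f$ is Eisenstein at~$w$.

Suppose that $w$ is real. Then $p=2$ and $\Acal\otimes L_w$ is
Hamilton's algebra. Taking $a_1=1+i$, $a_2=j$, and $a_3=i+j$ gives
$b=i$, $b'=j$, and $\delta=4$. So $f$ is irreducible over~$\RR$.

These conditions are open. By weak approximation in~$\Acal^3$, there
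are $a_1,a_2,a_3\in\Acal^\times$ for which $f$ is irreducible at every
ramified place. If $\Acal$ is not split, then $L[T]/(f)$ is a field
that embeds in~$\Acal$, and we let $\xi$ be the image of~$T$. If
$\Acal$ is split, then (b) follows from~(c).

(c) The function $\delta$ on $\GL_p^3$ vanishes at the identity. It is
not identically zero, by the local computation in~(b), so it is
nonconstant. For a given~$s$, the polynomial $f$ is inseparable for
only finitely many values of~$\delta$. Hence the allowed triples
$(a_1,a_2,a_3)$ form an open set that is dense in every fiber. The
characteristic polynomial map is smooth at matrices with distinct
eigenvalues, and its geometric fibers there are single conjugacy
classes. This proves the first assertion. If $\Acal$ is split, then
conjugating the companion matrix of~$f$ gives a dominant rational map
$\GL_p^4\dashrightarrow Z(\Acal,s)$.
\end{proof}

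For the rest of this section we fix $\Sigma$ and~$n$. The next lemma
separates local fields of small degree from those of large degree.

\begin{lemma}
\label{lem:Q}
There is an integer $c\ge2n$ with the following property. For every
prime $\ell>c$ there are a dense open set $H\subset\AA^2_K$ and a
regular function~$Q$ on~$H$ such that, for every finite $v\in\Sigma$
and every finite extension $E/K_v$,
\begin{enumerate}[\upshape(a)]
\item if $[E:K_v]\le n$, then $|Q|>1$ on $H(E)$;
\item if $[E:K_v]>c$, then $Q$ has a zero in $H(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize each finite $v\in\Sigma$ by $v(K_v^\times)=\ZZ$, extend it
to $\overline{K}_v$, and let $q_v$ be the order of its residue field.
Choose $\pi\in K$ with $v(\pi)=1$ for all these~$v$. Choose $k\ge1$
divisible by $q_v^i-1$ for all these~$v$ and all $1\le i\le n$. Put
$c=2n(k+1)$ and $g=y^{k+1}-y$. Let $H$ be the set of $(y,u)$ with
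$g\ne0$, and define
\[
  \theta=\pi^{\ell-1}(g^n+g^{-n})^\ell,\qquad Q=u^\ell-u-\theta.
\]
Let $e$ be the ramification index of $E/K_v$.

(a) If $v(y)\ge0$, then $v(g)>0$ by the choice of~$k$. If $v(y)<0$,
then $v(g)<0$. In both cases $|v(g)|\ge1/n$, so
$v(g^n+g^{-n})\le-1$ and $v(\theta)<0$. Moreover
$e\,v(\theta)\equiv-e\not\equiv0\pmod\ell$. On the other hand,
$e\,v(u^\ell-u)$ is either nonnegative or divisible by~$\ell$. The two
valuations therefore differ, and $v(Q)\le v(\theta)<0$.

(b) Either $e\ge2n$, or the residue field of~$E$ has more than $k+1$
elements. In the first case let $y$ be a uniformizer of~$E$. In the
second case choose $y$ so that $g$ is a unit. Then
$0\le v(g)\le1/(2n)$, so $v(\theta)\ge\ell/2-1>0$. Hensel's lemma
gives $u\in E$ with $u^\ell-u=\theta$.
\end{proof}

We call a local field $E$ \emph{small} if it is an extension of degree
at most~$n$ of~$K_v$ for a finite $v\in\Sigma$, or if $E=K_v$ for a
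real~$v$. The place~$v$ is regarded as part of the data. Up to
isomorphism there are only finitely many small fields.

\begin{lemma}
\label{lem:R}
For each finite or real $v\in\Sigma$, let $Y_v$ be a finite set of
closed points of~$\AA^N_{K_v}$, all of them real if $v$ is real. For
each small field $E/K_v$, let $\Omega_E\subseteq E^N$ be an open set
containing $Y_v(E)$. Let $Q_0\in K^\times$. Then there are polynomials
$R_0,R_1,\ldots,R_t\in K[z_1,\ldots,z_N]$ with the following
properties.
\begin{enumerate}[\upshape(a)]
\item Let $v$ be finite. Then $|Q_0R_i|<1$ on $Y_v$ for $1\le i\le t$.
  If $E/K_v$ is small and $z\in E^N$ satisfies $|R_i(z)|<1$ for
  $1\le i\le t$, then $z\in\Omega_E$.
\item Let $v$ be real. Then $R_0>0$ on~$Y_v$. If $z\in K_v^N$
  satisfies $R_0(z)>0$, then $z\in\Omega_{K_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\gamma\in K^\times$ such that $|\gamma z_i|<1$ and
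$|Q_0\gamma z_i|<1$ on $Y_v$ for all~$i$ and all finite $v\in\Sigma$.
We take $R_i=\gamma z_i$ for $1\le i\le N$. It then suffices to
consider points of the polydisc~$\Delta$ given by $|\gamma z_i|\le1$.

Let $f_{v,i}$, for $N<i\le t$, be polynomials over~$K_v$ whose common
zero set is~$Y_v$. For each small $E/K_v$, the set
$\Delta(E)\smallsetminus\Omega_E$ is compact and contains no common
zero. After scaling, we may assume that $\max_i|f_{v,i}|\ge1$ on all
of these sets. By weak approximation of the coefficients, choose $R_i$
over~$K$ such that
\[
  |R_i-f_{v,i}|<\min\bigl(1,|Q_0|^{-1}\bigr)
  \quad\text{on }\Delta(\overline{K}_v)
\]
for every finite $v\in\Sigma$. These polynomials satisfy~(a).

(b) If $K$ has no real place, take $R_0=1$. Otherwise let $d$ be the
largest value of $\#Y_v$ for real~$v$, and put
\[
  f_v(z)=\Bigl(\varepsilon-\prod_{y\in Y_v}\|z-y\|^2\Bigr)
         \bigl(1+\|z\|^2\bigr)^{d-\#Y_v}.
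\]
For small $\varepsilon>0$, the function $f_v/(1+\|z\|^2)^d$ is
positive on~$Y_v$ and is bounded above by a negative constant
outside~$\Omega_{K_v}$. Both properties survive a small perturbation
of $f_v$ among polynomials of degree at most~$2d$. So we may take any
such $R_0$ over~$K$ that is close to every~$f_v$.
\end{proof}

\section{Proof of Theorem~\ref{th:realize}---Construction of the Varieties}
\label{sec:realize}

Most of the work lies in treating a single closed set of types.

\begin{prop}
\label{prop:main}
Let $\Tcal$ be a closed set of $\Sigma$-types over~$K$, and let
$n\ge1$. Let $\Sigma_0$ be the set of real places at which no member
of~$\Tcal$ has a real factor. There is a nice geometrically
unirational variety $V/K$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $[L:K]\le n$ and $L\in\BM(V)$, then $L_\Sigma\in\Tcal$.
\item If $[L:K]\le n$ and $L_\Sigma\in\Tcal$, then $V(L)\ne\emptyset$.
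\item If $[L:K]>n$ and $L$ has no real place above~$\Sigma_0$, then
  $V(L)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Adding finite places to~$\Sigma$, with no condition imposed at them,
keeps $\Tcal$ closed. So we may assume that $\Sigma$ contains at least
two finite places, and we fix one of them,~$v_0$. Take $c$ as in
Lemma~\ref{lem:Q}, fix a prime $\ell>c$, and take the corresponding
$H$ and~$Q$. Fix $h_0\in H(K)$ and put $Q_0=Q(h_0)$, which is nonzero
by Lemma~\ref{lem:Q}(a).

Let $\Gcal$ be the finite set consisting of the members of~$\Tcal$ of
degree at most~$n$, together with all types~$A$ with $n<\deg A<c\ell$
that have no real factor at a place of~$\Sigma_0$.

\medskip\noindent\emph{Step 1. Local models.}
We define a finite set of \emph{labels}. Each label~$\tau$ lies over a
finite or real place $v\in\Sigma$ and comes with a finite extension
$E_\tau$ of~$K_v$. There are three kinds.
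\begin{itemize}
\item For each $A\in\Gcal$, each field factor of~$A$ other than~$\CC$
  gives a label, whose field is that factor. Repeated factors give
  distinct labels. We say that these labels \emph{belong to}~$A$, and
  we single out one of them, $\tau_A$, that lies over~$v_0$.
\item There are two labels $\lambda_1,\lambda_2$ over~$v_0$, both with
  field~$K_{v_0}$.
\item For each finite or real $v\in\Sigma$ outside
  $\Sigma_0\cup\{v_0\}$, there is a label $\nu_v$ over~$v$ with
  field~$K_v$.
\end{itemize}
Note that no label lies over a place of~$\Sigma_0$.

Let $J$ consist of the symbol~$0$ and of all labels of the first kind
other than the~$\tau_A$. For $j\in J$, put $p_j=2$ if $j$ is a label
over a real place, and $p_j=\ell$ otherwise. Define
$e_j(\tau)\in\QQ/\ZZ$ by
\begin{align*}
  e_0(\lambda_1)&=1/\ell, & e_0(\lambda_2)&=2/\ell,\\
  e_j(j)&=1/p_j, & e_j(\tau_A)&=-1/p_j
     \quad\text{if $j$ belongs to $A$,}
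\end{align*}
with $e_j(\tau)=0$ in all other cases.

Let
\[
  P=\AA^1\times\prod_{j\in J}U_{p_j},
\]
let $\Acal_j$ be the tautological algebra coming from the factor
indexed by~$j$, and fix a closed embedding $P\subset\AA^N$. For each
label~$\tau$ over~$v$, choose $z_\tau\in P(E_\tau)$ whose
$\AA^1$-coordinate generates $E_\tau$ over~$K_v$, and such that
\[
  \inv_{E_\tau}\Acal_j(z_\tau)=e_j(\tau)\quad\text{for all }j\in J.
\]
This is possible for real~$v$ too, since then $e_j(\tau)=0$ unless
$p_j=2$.

Let $Y_v$ be the set of closed points given by the $z_\tau$ with
$\tau$ over~$v$. The residue field of $z_\tau$ is~$E_\tau$. Hence
$Y_v(E)$ consists of the points $\iota(z_\tau)$, where
$\iota:E_\tau\to E$ is a $K_v$-embedding. Since invariants are locally
constant, for each small $E/K_v$ we can choose an open set
$\Omega_E\supseteq Y_v(E)$ with the following property. For every
$z\in\Omega_E\cap P(E)$ there are a label~$\tau$ over~$v$ and a
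$K_v$-embedding $E_\tau\to E$ such that
\begin{equation}
  \label{eqn:label}
  \inv_E\Acal_j(z)=[E:E_\tau]\,e_j(\tau)\quad\text{for all }j\in J.
\end{equation}
(If $Y_v(E)$ is empty, we take $\Omega_E$ empty.) Let
$R_0,\ldots,R_t$ be the polynomials that Lemma~\ref{lem:R} attaches to
these data.

\medskip\noindent\emph{Step 2. The variety.}
Choose $\varpi\in K^\times$ such that
\[
  |\varpi|_v<1\quad\Longleftrightarrow\quad v\in\Sigma.
\]
For instance, take a generator of a power of the product of the primes
in~$\Sigma$, and divide it by a large integer coprime to them. Choose
a central division algebra $\Dcal/K$ of degree~$\ell$ that is ramified
exactly at the finite places of~$\Sigma$. It exists because $\ell$ is
odd and there are at least two such places.

Let $X$ be the fiber product over $P\times H$ of the schemes
\[
  Z(\Acal_j,\varpi)\quad(j\in J),\qquad
  Z(\Dcal,QR_i)\quad(1\le i\le t),
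\]
and of the family of quadrics
\begin{equation}
  \label{eqn:quadric}
  x_1^2+\cdots+x_5^2=R_0,\qquad (x_1,\ldots,x_5)\ne0.
\end{equation}
By Lemma~\ref{lem:Z}(c), the map $X\to P\times H$ is smooth with
geometrically integral fibers. So $X$ is a smooth, geometrically
integral, quasi-projective variety.

Over~$\Kbar$, pull $X$ back to the rational variety
$\AA^1\times\prod_j\GL_{p_j^2}\times H$. All of the algebras become
split, and the quadric~\eqref{eqn:quadric} becomes rational because
$x_1^2+x_2^2$ factors. The generic fiber is therefore unirational, and
so $X$ is geometrically unirational. We let $V$ be a smooth projective
compactification of~$X$.

\medskip\noindent\emph{Step 3. Brauer classes on~$V$.}
Let $\beta_j\in\Br X$ be the class of~$\Acal_j$. If $v\notin\Sigma$
and $E/K_v$ is finite, then $|\varpi|\ge1$ in~$E$. By
Lemma~\ref{lem:Z}(a), the class $\beta_j$ vanishes on~$X(E)$.

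We now use a theorem of Harari~\cite[Th\'eor\`eme~2.1.1]{Harari}. It
says that if $X$ is a dense open subset of a smooth integral
variety~$V$ over a number field~$K$, and if $\beta\in\Br X$ does not
lie in $\Br V$, then $\beta$ takes a nonzero value on $X(K_v)$ for
infinitely many~$v$. Hence $\beta_j\in\Br V$. Since $X(E)$ is dense in
$V(E)$ for every local field~$E$, the class $\beta_j$ vanishes on all
of $V(E)$ when $E$ lies over a place outside~$\Sigma$.

\medskip\noindent\emph{Step 4. Proof of \textup{(a)}.}
Let $[L:K]\le n$, and take an adelic point of~$V_L$ orthogonal to
the~$\beta_j$. We may move its components above~$\Sigma$ into~$X$
without changing any invariant. For a finite or real place~$w$
above~$\Sigma$, let $z_w\in P(L_w)$ be the image of the component
at~$w$. The field $L_w$ is small, and we claim that
$z_w\in\Omega_{L_w}$.

If $w$ is finite, then $\Dcal\otimes L_w$ is a division algebra,
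because the local degree is less than~$\ell$. Lemma~\ref{lem:Z}(a)
gives $|QR_i|<1$ at our point for $1\le i\le t$, and then
Lemma~\ref{lem:Q}(a) gives $|R_i(z_w)|<1$. If $w$ is real,
then~\eqref{eqn:quadric} gives $R_0(z_w)>0$. In both cases the claim
follows from Lemma~\ref{lem:R}.

We may therefore give each such~$w$ a label~$\tau$ and an embedding
$E_\tau\to L_w$ satisfying~\eqref{eqn:label}. In particular, $L$ has
no real place above~$\Sigma_0$. Put
\[
  \mu(\tau)=\sum_{w\text{ with label }\tau}[L_w:E_\tau],
  \qquad m_A=\mu(\tau_A).
\]
By Step~3 the places outside~$\Sigma$ contribute nothing to the
Brauer--Manin pairing, and neither do the complex places. So
orthogonality to the $\beta_j$ says that
\begin{align*}
  \mu(\lambda_1)+2\mu(\lambda_2)&\equiv0\pmod\ell,\\
  \mu(j)&\equiv m_A\pmod{p_j}\quad\text{if $j\in J$ belongs to $A$.}
\end{align*}
We have $\mu(\lambda_1)+\mu(\lambda_2)\le n$ and $\ell>2n$, so the
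labels $\lambda_1$ and $\lambda_2$ are not used. Likewise every
$\mu(\tau)$ lies between $0$ and~$n$, so $\mu(\tau)=m_A$ for every
label~$\tau$ that belongs to~$A$ and lies over a finite place.

For a finite $v\in\Sigma$, let $B_{A,v}$ be the product of the
fields~$L_w$ with $w\mid v$ whose label belongs to~$A$. We have just
shown that $B_{A,v}$ is an $A_v$-algebra, free of rank~$m_A$. Counting
degrees at~$v_0$ gives
\[
  [L:K]=\sum_{A\in\Gcal}m_A\deg A.
\]
This has two consequences. First, if $m_A>0$, then $\deg A\le n$, and
so $A\in\Tcal$. Second, at every finite $v\in\Sigma$ the algebras
$B_{A,v}$ account for the whole degree, so
$L\otimes K_v=\prod_AB_{A,v}$.

We complete $(B_{A,v})$ to a type~$B_A$ as follows. For complex~$v$,
put $B_{A,v}=A_v^{m_A}$. For real~$v$, write $m_A=2a+\epsilon$ with
$\epsilon\in\{0,1\}$, and put
\[
  B_{A,v}=A_v\otimes_\RR(\CC^a\times\RR^\epsilon).
\]
By (T2) and (T1), the type $B=\prod_{m_A>0}B_A$ lies in~$\Tcal$. It
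agrees with $L_\Sigma$ at all finite and complex places.

For real~$v$, let $r_v$ denote the number of real factors at~$v$. If
$m_A$ is odd, then $\mu(\tau)$ is odd for each label $\tau$ over~$v$
that belongs to~$A$, so each of these labels is used. Hence
\[
  r_v(L_\Sigma)\ge\sum_{m_A\text{ odd}}r_v(A)=r_v(B).
\]
The two sides have the same parity, since the degrees agree, and both
vanish if $v\in\Sigma_0$. Thus $L_\Sigma$ is obtained from~$B$ by
replacing some factors $\CC$ by $\RR\times\RR$ at real places
outside~$\Sigma_0$. By (T3), $L_\Sigma\in\Tcal$.

\medskip\noindent\emph{Step 5. Proof of \textup{(b)} and \textup{(c)}.}
Let $L$ be as in (b) or~(c). We claim that there are points
$(z_w,h_w)\in(P\times H)(L_w)$, one for each finite or real $w$
above~$\Sigma$, such that
\begin{enumerate}[(i)]
\item $\sum_w\inv_{L_w}\Acal_j(z_w)=0$ for all $j\in J$;
\item $|Q(h_w)R_i(z_w)|<1$ for $1\le i\le t$ if $w$ is finite;
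\item $R_0(z_w)>0$ if $w$ is real.
\end{enumerate}
By Lemma~\ref{lem:R}, conditions (ii) and (iii) hold at~$w$ whenever
$(z_w,h_w)$ is the image of some $(z_\tau,h_0)$. In that case we say
that $w$ is given the label~$\tau$.

Suppose first that $[L:K]<c\ell$. Then $A=L_\Sigma$ lies in~$\Gcal$.
Give each~$w$ the label that corresponds to the factor $L_w$ of~$A$.
Each label belonging to~$A$ is used once, with $L_w=E_\tau$, so (i)
holds.

Suppose next that $[L:K]\ge c\ell$. Give the label $\nu_v$ to each~$w$
above a place $v\ne v_0$. This is possible because $L$ has no real
place above~$\Sigma_0$. For $w\mid v_0$, write $d_w=[L_w:K_{v_0}]$.
There are two cases.

If every $d_w$ is at most~$c$, then there are at least $\ell$ places
above~$v_0$, and no $d_w$ is divisible by~$\ell$. By the
Cauchy--Davenport theorem, the sum of the sets $\{d_w,2d_w\}$ is all
of $\ZZ/\ell\ZZ$. So we can distribute the labels $\lambda_1$
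and~$\lambda_2$ in such a way that (i) holds.

If instead $d_{w_0}>c$ for some $w_0\mid v_0$, give the
label~$\lambda_1$ to the other places above~$v_0$. Choose $z_{w_0}$ so
that $\Acal_j(z_{w_0})$ is split for $j\ne0$, and so that
$\Acal_0(z_{w_0})$ has the invariant required by~(i). Let $h_{w_0}$ be
a zero of~$Q$, which exists by Lemma~\ref{lem:Q}(b). Then (ii) holds
at~$w_0$ as well. This proves the claim.

Conditions (ii) and (iii) are open. By (i), Lemma~\ref{lem:approx},
and weak approximation on $\AA^1\times H$, there is a point
$(z,h)\in(P\times H)(L)$ that satisfies (ii) and~(iii) at all of
these~$w$, and for which every $\Acal_j(z)$ is split at the places not
above~$\Sigma$. By Lemma~\ref{lem:Z}(b), each of the varieties
$Z(\Acal_j(z),\varpi)$ and $Z(\Dcal\otimes L,Q(h)R_i(z))$ has an
$L$-point. Equation~\eqref{eqn:quadric} has a solution in~$L$ by (iii)
and the Hasse--Minkowski theorem. Hence the fiber of~$X$ over $(z,h)$
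has an $L$-point.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:realize}$]
Let $\Scal$ be given by data $(M_i,\Tcal_i)$ as in
Definition~\ref{def:admissible}. Let $W_i/M_i$ be the variety that
Proposition~\ref{prop:main} attaches to $\Tcal_i$ and~$n$, and form
the product of Weil restrictions
\[
  V=\prod_i\operatorname{Res}_{M_i/K}W_i.
\]
Over~$\Kbar$ this is a product of conjugates of the~$W_i$, so $V$ is
nice and geometrically unirational.

Let $L/K$ be finite, and let $L'$ run over the field factors of
$L\otimes_KM_i$. Then
\[
  V(L)=\prod_i\prod_{L'}W_i(L').
\]
If $L\in\BM(V)$, then $L'\in\BM(V)$ by Lemma~\ref{lem:up}. There is a
morphism $V_{M_i}\to W_i$, so it follows that $L'\in\BM(W_i)$.

Suppose that $[L:K]\le n$. Then $[L':M_i]\le n$ for every~$L'$. Parts
(b) and~(a) of Proposition~\ref{prop:main} now give the first and last
of the inclusions
\[
  \Scal_{\le n}\subseteq\Sol(V)_{\le n}\subseteq\BM(V)_{\le n}
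  \subseteq\Scal_{\le n}.
\]
This proves~(a).

For (b), choose $n$ so that $\Scal$ contains every extension of degree
greater than~$n$. By Lemma~\ref{lem:fields}, a $\Sigma_i$-type of
degree greater than~$n$ is the type of some field $L/M_i$. This field
lies in~$\Scal$ and is a factor of $L\otimes_KM_i$, so its type lies
in~$\Tcal_i$. Thus $\Tcal_i$ contains every type of degree greater
than~$n$, and the corresponding set $\Sigma_0$ is empty.
Proposition~\ref{prop:main} then says that $\Sol(W_i)$ and $\BM(W_i)$
both consist of exactly the fields with type in~$\Tcal_i$. The
inclusions above therefore hold with no restriction on the degree.
\end{proof}

\section{Proof of Theorem~\ref{th:rational}---The Need for Transcendental Classes}
\label{sec:rational}

In Step~5 above, a single place of large degree was able to supply any
invariant that we needed. An algebraic Brauer class cannot do this,
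because it dies over every sufficiently large local field.

\begin{proof}[Proof of Theorem~$\ref{th:rational}$]
After replacing $K$ by the omitted extension, we may assume that
$K\notin\BM(V)$. Let $B_K$, $\Sigma=\Sigma_K$, $\Tcal_K$, and $I(E)$
be as in the proof of Theorem~\ref{th:structure}. By
Remark~\ref{rem:generic}, we have $K_\Sigma\notin\Tcal_K$.

Since $\Br\Vbar=0$, there is a finite extension $F'/K$ such that $B_K$
maps to zero in $\Br V_{F'}$. Then $I(E)\subseteq\{0\}$ for every
field factor~$E$ of~$F'_\Sigma$. Hence the type
$K_\Sigma\times(F'_\Sigma)^m$ lies outside~$\Tcal_K$ for every
$m\ge1$. By Lemma~\ref{lem:fields} it is the type of a field~$L$ of
degree $1+m[F':K]$, and $L\notin\BM(V)$ by Remark~\ref{rem:generic}.
\end{proof}

\section{Examples}
\label{sec:ex}

All varieties constructed in this section are nice and geometrically
unirational.

\subsection{Arbitrary splitting conditions in one degree}
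Fix $n\ge2$, and impose any condition whatever on the completions of a
field of degree~$n$ at finitely many finite places. Let $\Tcal$
consist of the types of degree~$n$ that satisfy the condition,
together with all types of larger degree. Then $\Tcal$ is closed. By
Theorem~\ref{th:realize} there is a variety with no point of degree
less than~$n$ whose points of degree~$n$ generate exactly the fields
satisfying the condition.

For instance, there is a variety over~$\QQ$ whose quintic points
generate exactly those quintic fields in which $2$ and~$3$ have the
same number of prime factors. Local solubility alone cannot produce a
condition of this kind, since it treats each place separately.

\subsection{Ramification}
Fix a prime~$p$. The types over~$\QQ$ that have at least one ramified
factor at~$p$ form a closed set. So for every~$n$ there is a variety
that has a point over a field of degree at most~$n$ if and only if $p$
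divides the discriminant of the field.

\subsection{Signatures}
We justify Example~\ref{ex:realquadratic}. Take $K=\QQ$ and
$\Sigma=\{\infty\}$. The type $\RR^n$, together with all types of
degree greater than~$n$, forms a closed set. The resulting variety has
no point of degree less than~$n$, and its points of degree~$n$
generate exactly the totally real fields of that degree.

In the other direction, let $V/\QQ$ be nice and rationally connected,
and suppose that $\BM(V)$ contains a complex cubic field. The type of
this field lies in the closed set $\Tcal_\QQ$ of
Remark~\ref{rem:generic}, and its archimedean component is
$\RR\times\CC$. By (T3) we may replace that component by~$\RR^3$.
Lemma~\ref{lem:fields} and Remark~\ref{rem:generic} then show that
$\BM(V)$ contains infinitely many totally real cubic fields.

\subsection{An exceptional field}
Take $K=\QQ$ and $M_1=\QQ(i)$, and let $\Tcal_1$ consist of all types
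over~$M_1$ of degree at least~$2$. The algebra $L\otimes M_1$ has a
factor of degree one over~$M_1$ exactly when $L$ embeds in~$M_1$. So
there is a variety whose quadratic points generate every quadratic
field except~$\QQ(i)$. By Lemma~\ref{lem:fields}, no condition on
$L_\Sigma$ can single out one quadratic field. The auxiliary fields
$M_i$ in Definition~\ref{def:admissible} are therefore necessary.

\end{document}
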